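# A short construction of Ricci positive $G$-manifolds with many isolated singular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We give a short proof of Wraith's theorem that invariant metrics of positive Ricci curvature allow arbitrarily many isolated singular orbits in cohomogeneity three, and any even number in cohomogeneity five. By letting the size of the principal orbits vary, we reduce the metric construction to joining two curves inside a connected region of the plane. We also obtain any even number of singular orbits in every odd cohomogeneity greater than one.*

*Mathematics Subject Classification:* 53C20, 53C21.
*Keywords:* $G$-manifold, cohomogeneity, positive Ricci curvature, weighted Ricci curvature.

## §1 Introduction

Let a compact Lie group $G$ act smoothly on a closed manifold $M$. In cohomogeneity one there are at most two non-principal orbits, and an invariant Ricci positive metric exists exactly when $\pi_1(M)$ is finite [GZ]. Bechtluft-Sachs and Wraith studied actions of higher cohomogeneity with finitely many non-principal orbits ([BW1], [BW2]). They found Ricci positive examples with one or two such orbits and asked whether more can occur. Wraith showed that they can.

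**Theorem 1.1.** ([W; Theorem 1.8]) *Let $p\ge1$. There are closed $\mathrm{SU}(3)$-manifolds with invariant metrics of positive Ricci curvature, one of cohomogeneity three with exactly $p$ singular orbits, and one of cohomogeneity five with exactly $2p$ singular orbits. All other orbits are principal.*

Our purpose is to give a simpler proof. We also prove the two refinements stated in [W]. Recall that an Aloff-Wallach space is a quotient $\mathrm{SU}(3)/\alpha(\mathrm U(1))$, where $\alpha(z)=\mathrm{diag}(z^k,z^l,z^{-k-l})$ with $k,l$ coprime. Let $W_1,\dots,W_p$ be any such spaces, given by homomorphisms $\alpha_1,\dots,\alpha_p$.

**Theorem 1.2.** ([W; Theorem 1.9]) *There is a closed $11$-dimensional $\mathrm{SU}(3)$-manifold of cohomogeneity three, with an invariant Ricci positive metric, whose non-principal orbits are $W_1,\dots,W_p$.*

**Theorem 1.3.** *For every odd $n\ge3$ there is a closed $(n+8)$-dimensional $\mathrm{SU}(3)$-manifold of cohomogeneity $n$, with an invariant Ricci positive metric, whose non-principal orbits are $W_1,W_1,\dots,W_p,W_p$.*

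The case $n=5$ of Theorem 1.3 is [W; Theorem 1.10]. The cases $n\ge7$ answer the open question of [W] in all remaining odd cohomogeneities. (Isolated singular orbits do not occur in even cohomogeneity [BW1].)

The proof in [W] constructs a Ricci positive metric on a punctured sphere by a delicate analysis of Perelman's work [P]. It then applies Perelman's neck and gluing theorems, followed by the main existence theorem of [BW2]. We use none of these. Our principal orbits vary in size, so it is only a *weighted* Ricci tensor of the orbit space that must be positive. This allows us to start from the ordinary round sphere and treat each puncture separately.

From now on $G=\mathrm{SU}(3)$, $q=\dim G=8$, and $Q$ is a bi-invariant metric on $G$. A *weighted metric* is a pair $(g,\varphi)$ consisting of a Riemannian metric and a smooth positive function. We call it *positive* if
$$\mathrm{Ric}_\varphi:=\mathrm{Ric}_g-q\,\varphi^{-1}\mathrm{Hess}\,\varphi>0.$$
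This tensor is unchanged by *rescaling*, that is, by multiplying $g$ and $\varphi$ by independent positive constants.

Let $L=\mathrm U(1)$ or $\mathrm{Sp}(1)\cong\mathrm{SU}(2)$ act by scalar multiplication on a ball $D$ about the origin in $\mathbb C^{m+1}$ or $\mathbb H^{m+1}$ respectively, where $m\ge1$. Let $\mathbb P$ be the corresponding projective space, with the metric $g_{\mathbb P}$ induced by the unit sphere. An injective homomorphism $\alpha:L\to G$ defines a *tube*
$$N_\alpha=(D\times G)/L,\qquad z\cdot(v,a)=(zv,\,a\,\alpha(z)^{-1}).$$
The left action of $G$ on $N_\alpha$ is free except on the singular orbit $G/\alpha(L)$. The free orbits form the space $(D-\{0\})/L=(0,t_0]\times\mathbb P$, with coordinate $t=|v|$. A *cap* is a rescaling of the weighted metric
$$(dt^2+\sin^2t\;g_{\mathbb P},\ 1),\qquad 0<t\le t_0<\pi/2 .$$
Its metric is the quotient of a metric of constant positive curvature on $D$.

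The construction has two ingredients.

**Proposition 1.4.** *Let $M$ be a closed $G$-manifold on which the action is free away from finitely many singular orbits. Suppose that the space of free orbits has a positive weighted metric, and that each singular orbit has a tube $N_\alpha$ as a neighbourhood, over which this weighted metric is a cap. Then $M$ has an invariant metric of positive Ricci curvature.*

Let $B^n$ denote the unit sphere $S^n$ less finitely many open balls of radius $<\pi/2$ with disjoint closures. Note that $\mathbb CP^1$ and $\mathbb HP^1$ are round spheres of radius $1/2$.

**Proposition 1.5.** *Let $n=3$ and $\mathbb P=\mathbb CP^1$, or $n=5$ and $\mathbb P=\mathbb HP^1$. Identify each boundary component of $B^n$ with $\mathbb P$ by any homothety, and attach to it a cylinder $[0,1]\times\mathbb P$ followed by $(D-\{0\})/L$. The resulting manifold has a positive weighted metric which is a cap near each end.*

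**Proof of Theorems 1.1 and 1.2.** It suffices to find a principal $G$-bundle over $B^n$ whose restriction to each boundary component is isomorphic, over a homothety, to the required bundle $\partial N_\alpha\to\mathbb P$. We then attach $[0,1]\times\partial N_\alpha$ and $N_\alpha$ along each component, and apply Propositions 1.5 and 1.4.

For $n=3$, remove $p$ balls and use the tubes $N_{\alpha_i}$. As $G$ is connected and simply connected, each $\partial N_{\alpha_i}\to S^2$ is trivial, so $B^3\times G$ will do.

For $n=5$, remove $2p$ balls and let $\alpha:\mathrm{SU}(2)\to\mathrm{SU}(3)$ be the standard inclusion. Choose homotheties from the boundary components to $\mathbb HP^1=S^4$, half of them preserving orientation and half reversing it. A map of degree zero from the boundary of a compact connected oriented $5$-manifold to $S^4$ extends over that manifold (Hopf's theorem, [GP; §3.6]). Pull back $\partial N_\alpha\to S^4$ by such an extension. $\square$

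The singular orbits in this last example are $5$-spheres. An Aloff-Wallach orbit in dimension $13$ has slice $\mathbb C^3$, and so contributes a boundary component $\mathbb CP^2$ rather than $S^4$. The reduction of [W; Theorem 1.10] to a punctured $5$-sphere therefore does not apply as written there. We supply an additional building block for this case.

The tensor $\mathrm{Ric}_\varphi$ is the $q$-Bakry-Émery tensor, whose relation to collapsing fibres is explained by Lott [L]. Using a small warped fibre to pay for a change of cone angle is an idea found in Sha-Yang [SY], and slowly varying necks appear in [P]. Closest to our §2 are the warped cones of Hupp-Naber-Wang [HNW] and the weighted connected sums of Reiser-Tripaldi [RT; Theorem B]. For free actions, Proposition 1.4 is contained in [RT; Proposition A.5]. Searle and Wilhelm [SW] proved a lifting theorem for much more general actions, with unweighted curvature. Our metrics on the tubes come from Cheeger's construction [C], as do those in [BW2]. The contribution here is to combine these ideas so that no metric gluing theorem or quantitative choice of parameters is needed.

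Propositions 1.5 and 1.4 are proved in §2 and §3 respectively, which completes the proof of Theorems 1.1 and 1.2. The final section is needed only for Theorem 1.3.

## §2 Weighted metrics on punctured spheres

Let $(\Sigma,h)$ be a closed manifold of dimension $n-1\ge2$ with $\mathrm{Ric}_h=\kappa h$, $\kappa>0$. A weighted metric on a cylinder over $\Sigma$ is *radial* if
$$g=dr^2+A^2h=A^2(d\sigma^2+h),\qquad dr=A\,d\sigma,$$
where $A$ and $\varphi$ depend only on $r$. Primes will denote $d/dr$ and dots $d/d\sigma$. The *profile* of $(g,\varphi)$ is the plane curve
$$(x,y)=(\dot A/A,\ \dot\varphi/\varphi).$$
Every smooth plane curve is the profile of a radial weighted metric, which is unique up to rescaling.

**Lemma 2.1.** *A radial weighted metric is positive if and only if its profile satisfies*
$$(n-1)\dot x+q\dot y<qy(x-y),\qquad \dot x<\kappa-(n-2)x^2-qxy.\tag{$*$}$$

**Proof.** For a unit vector $e$ tangent to $\Sigma$, the warped product formulas give $\mathrm{Ric}_\varphi(\partial_r,e)=0$ and
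$$\mathrm{Ric}_\varphi(\partial_r,\partial_r)=-(n-1)\frac{A''}A-q\frac{\varphi''}\varphi,$$
$$\mathrm{Ric}_\varphi(e,e)=-\frac{A''}A+\frac{\kappa-(n-2)A'^2}{A^2}-q\frac{A'\varphi'}{A\varphi}.$$
Now substitute $A'=x$, $A''=\dot x/A$, $\varphi'/\varphi=y/A$ and $\varphi''/\varphi=(\dot y-xy+y^2)/A^2$. $\square$

Put
$$\Omega=\{(x,y):\ 0<y<x,\ \ (n-2)x^2+qxy<\kappa\},\qquad I=\big(0,\sqrt{\kappa/(n-2)}\,\big).$$
Both right-hand sides in $(*)$ are positive on $\Omega$. Moreover $\Omega$ is the region between $I\times\{0\}$ and the graph of a positive continuous function on $I$, so it is open and connected.

**Lemma 2.2.** *Take two positive radial weighted metrics over $(\Sigma,h)$: an inner one whose parameter interval ends at $\sigma=0$, and an outer one whose interval begins at $\sigma=0$. Suppose that both profiles lie in $\Omega\cup(I\times\{0\})$ at $\sigma=0$. Then the two can be joined, by inserting a cylinder, into one positive radial weighted metric. Outside an arbitrarily small neighbourhood of the cylinder, this agrees with the outer one and with a rescaling of the inner one.*

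**Proof.** If a profile has its endpoint on $I\times\{0\}$, add to $y$ a small positive multiple of a bump function equal to $1$ at the endpoint. The inequalities $(*)$ are strict, so they persist. We may therefore assume that both endpoints lie in $\Omega$.

The left-hand sides of $(*)$ are linear in the velocity $(\dot x,\dot y)$. Hence, within $\Omega$, the inequalities survive multiplying the velocity by any factor in $[0,1]$. Reparametrize the profiles near their endpoints in this way, so that the inner one comes to rest in $\Omega$ and the outer one starts from rest in $\Omega$.

Join the two resting points by a smooth path in $\Omega$ which is constant near its ends. By compactness it satisfies $(*)$ if traversed slowly enough. The concatenated curve is the profile of a positive weighted metric, which we rescale to agree with the outer one. $\square$

**Example 2.3.** The weighted metric $(dt^2+\lambda^2\sin^2t\;h,\ 1)$ has profile $(\lambda\cos t,0)$. If $0<\lambda\le\sqrt{\kappa/(n-2)}$ and $0<t<\pi/2$, this satisfies $(*)$, because $\dot x<0$, and it lies in $I\times\{0\}$.

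**Proof of Proposition 1.5.** Let $(\Sigma,h)$ be the unit sphere $S^{n-1}$, so that $\kappa=n-2$. Give $B^n$ the round metric and the weight $1$. Near each boundary component this is Example 2.3 with $\lambda=1$. Since $g_{\mathbb P}=h/4$, a cap is Example 2.3 with $\lambda=1/2$. Apply Lemma 2.2 at each boundary component, with the cap as the inner piece. $\square$

## §3 Metrics on the $G$-manifold

We first compute the effect of shrinking the free orbits, identifying each vertical space with $\mathfrak g$ by means of the action fields. The convergence of connections used below is familiar from the theory of adiabatic limits (compare [Bi]).

**Lemma 3.1.** *Consider a principal $G$-bundle with a connection, and a weighted metric $(g,\varphi)$ on its base. Let $k_\varepsilon$ be inner products on the vertical distribution, depending smoothly on $\varepsilon\ge0$, with $k_0=\varphi^2Q$. Then, uniformly on compact sets,*
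$$\mathrm{Ric}(g\oplus\varepsilon^2k_\varepsilon)\longrightarrow\mathrm{Ric}_\varphi\oplus\mathrm{Ric}_Q\qquad\text{as }\varepsilon\to0,$$
*where $\oplus$ refers to the splitting into horizontal and vertical spaces.*

**Proof.** Let $X,Y$ be horizontal lifts of vector fields on the base, and let $U,V$ be action fields. Then $[X,U]=0$, $[U,V]$ is an action field, and $g(X,Y)$ is constant on fibres. So for fields $E,F$ of either kind, every term in the Koszul formula for $\langle\nabla_EF,U\rangle$ carries a factor $\varepsilon^2$. This cancels the factor $\varepsilon^{-2}$ from the inverse metric, and the Levi-Civita connections extend smoothly to $\varepsilon=0$. The same formula shows that the limit is
$$\nabla_XY=\nabla^g_XY+\tfrac12[X,Y]^{\rm vert},\qquad \nabla_XU=\nabla_UX=\frac{X\varphi}{\varphi}\,U,\qquad \nabla_UV=\tfrac12[U,V].$$

The Ricci tensor $\mathrm{Ric}(E,F)=\mathrm{tr}\,R(\cdot,E)F$ depends only on the connection, so the Ricci tensors converge to that of the limit. In particular the latter is symmetric. For the limit connection the vertical distribution is parallel, and the curvature on three vertical vectors is that of $(G,Q)$. The displayed formulas also give
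$$R(U,X)V=0,\qquad R(U,X)X=-\frac{\mathrm{Hess}\,\varphi(X,X)}{\varphi}\,U,\qquad (R(Y,X)X)^{\rm hor}=R^g(Y,X)X.$$
Taking traces, we obtain $\mathrm{Ric}(U,V)=\mathrm{Ric}_Q(U,V)$, $\mathrm{Ric}(X,V)=0$ and $\mathrm{Ric}(X,X)=\mathrm{Ric}_\varphi(X,X)$. $\square$

Near the singular orbits no limit is needed.

**Lemma 3.2.** *Let $g_D$ be an $L$-invariant metric of constant positive curvature on $D$. For every $c>0$, the quotient of $g_D+c^2Q$ is a $G$-invariant metric of positive Ricci curvature on $N_\alpha$.*

**Proof.** The product has non-negative sectional curvature. By O'Neill's formula it suffices to show that each non-zero vector $(\xi,u)$ orthogonal to the $L$-orbit lies in a positively curved plane orthogonal to the $L$-orbit. By invariance we may work at a point $(v,e)$.

Since $\alpha$ is injective, the $L$-orbit has no non-zero tangent vector of the form $(\xi',0)$. Its orthogonal complement therefore projects onto $T_vD$. If $\xi\ne0$, this complement contains some $(\xi',u')$ with $\xi'$ independent of $\xi$, and the resulting plane is positively curved.

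If $\xi=0$, then $u$ lies in $\mathfrak m=(\alpha_*\mathfrak l)^\perp$, and we need $u'\in\mathfrak m$ with $[u,u']\neq0$. Suppose there is none. For $\zeta\in\alpha_*\mathfrak l$ we have $[u,\zeta]\in\mathfrak m$, so $|[u,\zeta]|^2=-Q(\zeta,[u,[u,\zeta]])=0$. Thus $u$ is central in $\mathfrak{su}(3)$, a contradiction. $\square$

**Proof of Proposition 1.4.** Over each tube, $\varphi$ is constant and $g$ is the quotient of a metric $g_D$ of constant positive curvature. Let $\hat g_\varepsilon$ be the metric of Lemma 3.2 with $c=\varepsilon\varphi$.

At a point $[v,a]$ with $v\ne0$, the orthogonal complement of the $G$-orbit consists of the images of the vectors $(\xi,0)$ with $\xi\perp Lv$. This defines a principal connection independent of $\varepsilon$, and on its horizontal spaces $\hat g_\varepsilon=g$.

There is a smooth function $b=b(|v|)>0$ with $|\zeta v|_{g_D}=b\,|\alpha_*\zeta|_Q$ for all $\zeta\in\mathfrak l$. The action field of $u\in\mathfrak g$ has squared length
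$$\min_{\zeta\in\mathfrak l}\Big(b^2|\alpha_*\zeta|^2+\varepsilon^2\varphi^2|u-\mathrm{Ad}_a\alpha_*\zeta|^2\Big)=\varepsilon^2\varphi^2\Big(|u^\perp|^2+\frac{b^2}{b^2+\varepsilon^2\varphi^2}\,|u^\parallel|^2\Big),$$
where $u^\parallel$ and $u^\perp$ are the components of $u$ in and orthogonal to $\mathrm{Ad}_a\alpha_*\mathfrak l$. Hence, away from the singular orbit, $\hat g_\varepsilon=g\oplus\varepsilon^2\hat k_\varepsilon$, where $\hat k_\varepsilon$ is smooth in $\varepsilon\ge0$ and $\hat k_0=\varphi^2Q$.

Shrink the tubes slightly, and extend these connections to a principal connection on the whole free part of $M$. Choose an invariant function $\chi:M\to[0,1]$, supported in the interiors of the tubes and equal to $1$ on an open neighbourhood $\mathcal U$ of the singular orbits. Set
$$g_\varepsilon=g\oplus\varepsilon^2\big(\chi\hat k_\varepsilon+(1-\chi)\varphi^2Q\big).$$
This metric is invariant. On $\mathcal U$ it equals $\hat g_\varepsilon$, so there it is smooth and Ricci positive for every $\varepsilon>0$. On the compact set $M-\mathcal U$ it is Ricci positive for small $\varepsilon$, by Lemma 3.1. $\square$

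## §4 Aloff-Wallach orbits in higher cohomogeneity

Let $n=2m+1\ge3$. Give $Y=S^{2m}\times\mathbb C$ the product of the unit round metric $h$ and the flat metric. Regard $S^{2m}$ as a subset of $\mathbb C^m\times\mathbb R$, and let $\mathrm U(1)$ act by
$$e^{i\theta}(w,s,z)=(e^{i\theta}w,\,s,\,e^{i\theta}z).$$
The action is free apart from two fixed points, at each of which the isotropy representation is scalar multiplication on $\mathbb C^{m+1}$.

Let $Z$ be the space of free orbits. It has two ends over $\mathbb CP^m$, parametrized by normal coordinates at the fixed points. It has a third end over $S^{2m}$, parametrized by the slice $z=t>0$.

**Lemma 4.1.** *There is a positive weighted metric on $Z$ which, far enough along each end, is radial with profile in $\Omega$. At the first two ends $\sigma$ increases away from the fixed point, and at the third it increases towards infinity.*

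**Proof.** Let $K$ be the Killing field of the action, and $\rho=|K|=(|w|^2+|z|^2)^{1/2}$. Start with the quotient metric $g$ and the weight $\varphi=\rho^{1/q}$. For a horizontal vector $\xi$, O'Neill's formula [B; 9.36] reads
$$\mathrm{Ric}_g(\xi,\xi)=\mathrm{Ric}_Y(\xi,\xi)+2\rho^{-2}|(\nabla_\xi K)^{\rm hor}|^2+\rho^{-1}\mathrm{Hess}\,\rho(\xi,\xi).$$
Therefore (compare [L])
$$\mathrm{Ric}_\varphi(\xi,\xi)=\mathrm{Ric}_Y(\xi,\xi)+\rho^{-2}\Big(2|(\nabla_\xi K)^{\rm hor}|^2+\big(1-\tfrac1q\big)(\xi\rho)^2\Big).$$
The first term is positive unless $\xi$ is tangent to $\mathbb C$, in which case $\nabla_\xi K=i\xi$. As $|\xi\rho|$ is the length of the vertical part of $\nabla_\xi K$, the second term is then positive for $\xi\neq0$. So $(g,\varphi)$ is positive, and it remains to adjust the ends.

*The fixed points.* Dilate normal coordinates by $1/\delta$. As $\delta\to0$, the pair $(\delta^{-2}g,\delta^{-1/q}\varphi)$ converges smoothly on the annulus $1\le r\le2$ to the cone $(dr^2+r^2g_{\mathbb P},\,r^{1/q})$. This cone has the constant profile $(1,1/q)$, which lies in $\Omega$ because $\kappa=n+1$ for $\mathbb CP^m$. In particular the cone is positive. For small $\delta$ we may therefore interpolate to it across the annulus with a fixed cut-off function, preserving positivity, and continue with the cone for $r\le1$.

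*The third end.* Let $\eta$ be the $1$-form dual to the Killing field of the action on $S^{2m}$. Then $g=dt^2+h-\rho^{-2}\eta\otimes\eta$ and $\rho^2=t^2+|w|^2$. Fix a cut-off function $\beta$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $T$, replace $(g,\varphi)$ by
$$g=dt^2+h_t,\qquad h_t=h-\beta(t/T)\rho^{-2}\eta\otimes\eta,\qquad\varphi=\big(t^2+\beta(t/T)|w|^2\big)^{1/(2q)}.$$
The $j$-th $t$-derivatives of $h_t-h$ and of $\log\varphi-\frac1q\log t$ are $O(t^{-2-j})$ in $C^2(S^{2m})$, uniformly in $T$.

For a metric $dt^2+h_t$, with $\xi$ an $h$-unit vector tangent to the sphere, we have
$$\begin{aligned}
\mathrm{Ric}(\partial_t,\partial_t)&=-\tfrac12\mathrm{tr}\,\partial_t^2h_t+\tfrac14|\partial_th_t|^2,\\
\mathrm{Ric}(\partial_t,\xi)&=\tfrac12(\mathrm{div}\,\partial_th_t-d\,\mathrm{tr}\,\partial_th_t)(\xi),\\
\mathrm{Ric}(\xi,\xi)&=\mathrm{Ric}_{h_t}(\xi,\xi)+O(|\partial_t^2h_t|+|\partial_th_t|^2).
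\end{aligned}$$
Using $\varphi^{-1}\mathrm{Hess}\,\varphi=\mathrm{Hess}\log\varphi+d\log\varphi\otimes d\log\varphi$, we obtain
$$\begin{aligned}
\mathrm{Ric}_\varphi(\partial_t,\partial_t)&=\big(1-\tfrac1q\big)t^{-2}+O(t^{-4}),\\
\mathrm{Ric}_\varphi(\partial_t,\xi)&=O(t^{-3}),\\
\mathrm{Ric}_\varphi(\xi,\xi)&=n-2+O(t^{-2}).
\end{aligned}$$
This form is positive definite on $t\ge T$ once $T$ is large.

For $t\ge2T$ the weighted metric is now radial, with $\sigma=t$ and profile $(0,1/(q\sigma))$. Keeping $y=1/(q\sigma)$, the inequalities $(*)$ become
$$(n-1)\dot x<\big(1-\tfrac1q\big)\sigma^{-2}+x/\sigma,\qquad \dot x<(n-2)(1-x^2)-x/\sigma.$$
They continue to hold if $x$ rises on $[2T,2T+1]$ from $0$ to a sufficiently small constant $x_0>0$, and stays constant thereafter. For large $\sigma$ we then have $0<y<x$, and the profile lies in $\Omega$. $\square$

**Proof of Theorem 1.3.** Truncate the three ends of $Z$ at slices where the profile lies in $\Omega$. A cap over $\mathbb CP^m$ is Example 2.3 with $\lambda=1$, so Lemma 2.2 attaches one to each of the two $\mathbb CP^m$ boundary components. Take $p$ copies of the result. Apply Lemma 2.2 again, with these copies as the inner pieces, to join them to the round manifold $B^n$ with $p$ boundary components and weight $1$. This gives a positive weighted metric with $2p$ caps.

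It remains to exhibit a $G$-manifold over this space. Over the $i$-th copy of $Z$ use $(Y\times G)/\mathrm U(1)$, with the circle acting on $G$ through $\alpha_i$. This has exactly two non-principal orbits. Both equal $W_i$, and both have neighbourhoods $N_{\alpha_i}$. Over the third end, the slice $z=t>0$ together with $e\in G$ gives a section. The bundle is thus trivial there, and after truncation it can be attached to $B^n\times G$. Extend the bundles as products along all the inserted cylinders. The resulting closed $G$-manifold has the required orbits, and Proposition 1.4 provides the metric. $\square$
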